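\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Nc}{{\mathcal N}}

\numberwithin{equation}{section}

\title[Equidistribution on hyperbolic circles]{On the generic equidistribution of lattice points on hyperbolic circles: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chatzakos, Kurlberg, Lester and Wigman that the orbit of $i$ under the modular group equidistributes on almost all of the hyperbolic circles about $i$ that it meets, with the same bound for the discrepancy. The argument needs neither the Nair--Tenenbaum bound for correlations of multiplicative functions, nor the prime number theorem for Gaussian primes in sectors, and it treats odd and even radii together.
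\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
We consider the orbit of $i$ in the upper half plane under $\Gamma=\mathrm{PSL}_2(\Z)$, and ask how its points are spread around a single hyperbolic circle centered at $i$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, the hyperbolic distance $\rho$ from $i$ to $\gamma(i)$ satisfies
\[
2\cosh\rho=\|\gamma\|^2:=a^2+b^2+c^2+d^2 .
\]
The circles that meet the orbit are therefore indexed by integers, and we put
\[
\Gamma^n:=\{\gamma\in\Gamma:\|\gamma\|^2=n\},\qquad
\Nc:=\{n\ge3:\Gamma^n\ne\emptyset\},
\]
and $\Nc(x):=\Nc\cap[3,x]$. (We omit $n=2$, for which the circle is a point.) The direction of $\gamma(i)$, as seen from $i$, is
\[
\theta(\gamma):=\arg f(\gamma(i)),\qquad\text{where } f(\zeta):=\frac{\zeta-i}{1-i\zeta}.
\]
For $n\in\Nc$, the Fourier coefficients and the discrepancy of these directions are
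\[
c_k(n):=\frac1{|\Gamma^n|}\sum_{\gamma\in\Gamma^n}e^{ik\theta(\gamma)},\qquad
\Delta(n):=\sup_{I}\left|\frac{|\{\gamma\in\Gamma^n:\theta(\gamma)\in I\}|}{|\Gamma^n|}-\frac{|I|}{2\pi}\right|,
\]
where $I$ runs over the arcs of $S^1$.

\subsection{Statement of the principal result}
Our purpose is to reprove the following theorem of Chatzakos, Kurlberg, Lester and Wigman \cite[Theorem 1.1]{CKLW}.

\begin{thm}\label{thm:main}
We have $|\Nc(x)|\asymp x/\log x$. As $x\to\infty$, all but $o(|\Nc(x)|)$ of the integers $n\in\Nc(x)$ satisfy
\[
|\Gamma^n|=(\log n)^{\log2+o(1)}
\qquad\text{and}\qquad
\Delta(n)\ll|\Gamma^n|^{-\vartheta+o(1)},
\]
with $\vartheta=\log(\pi/2)/\log2$.
\end{thm}

The group enters only through the next proposition. Write $p\,\|\,m$ if $p\mid m$ and $p^2\nmid m$, and let $\tau$ be the divisor function. For each prime $p\equiv1\pmod4$ fix a Gaussian integer $\varpi_p\equiv1\pmod2$ of norm $p$, and put $\theta_p:=\arg\varpi_p$.

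\begin{prop}\label{prop:key}
An integer $n\ge3$ lies in $\Nc$ if and only if $n^2-4=u^2+4v^2$ for some $u,v\in\Z$. In that case every odd prime $p\,\|\,n^2-4$ is $\equiv1\pmod4$, and for any set $P$ of such primes and any $k\in\Z$,
\begin{equation}\label{eq:key}
2^{|P|}\le|\Gamma^n|\le8\tau(n^2-4),\qquad
|c_k(n)|\le\prod_{p\in P}|\cos k\theta_p|.
\end{equation}
\end{prop}

\subsection{Comparison with earlier work}
For Euclidean circles, K\'atai--K\"ornyei \cite{KK} and Erd\H{o}s--Hall \cite{EH} bounded the generic discrepancy by combining the Erd\H{o}s--Tur\'an inequality with a first moment estimate for the Fourier coefficients. This method was carried over to hyperbolic circles in \cite{CKLW}, and Cherubini and Fazzari \cite{CF} extended Theorem \ref{thm:main} to the other Heegner points of class number one. We keep the same plan. In particular, the passage to a Euclidean circle of radius $\sqrt{n^2-4}$ and the weight $\pi/2$ attached to each prime factor are taken from \cite{CKLW}. The proof becomes simpler in three places.

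First, the averages over $n$ are estimated in \cite{CKLW} by the theorem of Nair and Tenenbaum \cite{NT}. But \eqref{eq:key} lets us ignore any primes we like, and the loss of a power of $\log\log x$ is harmless. We therefore keep only the primes up to $x^{1/(4(\log\log x)^2)}$. All the weights we need lie in $[0,2]$, and their product can be averaged by multiplying it out and using the Chinese remainder theorem (Lemma \ref{lem:mean}). The truncation involved is the one familiar from Brun's pure sieve.

Second, the mean of $|\cos k\theta_p|$ is obtained in \cite{CKLW} from \cite{EH}, where it rests on Kubilius' prime number theorem for sectors, and hence on a zero-free region for Hecke $L$-functions. Only a sum weighted by $1/p$ is needed. We prove the required estimate directly (Lemma \ref{lem:angles}), by running the classical $3$--$4$--$1$ argument of Mertens and de la Vall\'ee Poussin at real points $\sigma>1$.

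Third, in \cite{CKLW,CF} the matrices are recovered from points on two circles subject to congruence conditions, and \cite{CKLW} goes on to treat odd and even $n$ separately. We recover $\gamma$ from $\gamma\gamma^T$ by the classical reduction theory of binary forms, and no cases arise.

As in \cite{CKLW}, the lower bound for $|\Nc(x)|$ is deduced from a theorem of Hooley \cite{Hooley} and Indlekofer \cite{Ind}, which we do not claim to simplify. Everything else that we quote is textbook material.

\section{Lattice points and binary forms: proof of Proposition \ref{prop:key}}

\subsection{Passing to a Euclidean circle}
For $m\ge1$ let
\[
R(m):=\{\alpha\in\Z+2i\Z:|\alpha|^2=m\},\qquad
S_k(m):=\sum_{\alpha\in R(m)}(\alpha/|\alpha|)^k .
\]
If $\gamma\in\Gamma^n$, then $\gamma\gamma^T=\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$ is a positive definite integer matrix of determinant $1$ and trace $n$. Every such matrix occurs, since every positive definite integral binary form of discriminant $-4$ is $\mathrm{SL}_2(\Z)$-equivalent to $X^2+Y^2$. It occurs for exactly two $\gamma\in\Gamma$, since $|\mathrm{SO}_2(\Z)/\{\pm I\}|=2$.

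These matrices correspond bijectively to the elements of $R(n^2-4)$, via
\[
\alpha=A-C-2Bi .
\]
Indeed, $|\alpha|^2=(A+C)^2-4(AC-B^2)$. Conversely, if $u-2Bi\in R(n^2-4)$, then $|u|<n$ and $u\equiv n\pmod2$, so $A=(n+u)/2$ and $C=(n-u)/2$ are positive integers, with $AC-B^2=1$.

The point $\zeta=\gamma(i)=(B+i)/C$ has $|\zeta|^2=A/C$, so that
\[
f(\zeta)=\frac{2\Re\zeta+i(|\zeta|^2-1)}{|1-i\zeta|^2}
\]
is a positive multiple of $2B+i(A-C)=i\alpha$. Thus $|\Gamma^n|=2S_0(n^2-4)$, and for $n\in\Nc$ we have
\[
c_k(n)=i^k\,S_k(n^2-4)/S_0(n^2-4).
\]
This proves the description of $\Nc$. It also gives $|\Gamma^n|\le8\tau(n^2-4)$, because an integer $m$ has at most $4\tau(m)$ representations as a sum of two squares.

\subsection{Removing a prime}
Suppose that $R(m)\ne\emptyset$ and that $p\,\|\,m$ is odd. Then $p\equiv1\pmod4$, since $m$ is a sum of two squares, and each $\alpha\in R(m)$ is divisible by exactly one of $\varpi_p$ and $\overline{\varpi}_p$. Multiplication by either of these does not change a Gaussian integer modulo $2$. Hence $R(m)$ is the disjoint union of $\varpi_pR(m/p)$ and $\overline{\varpi}_pR(m/p)$, and
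\[
S_k(m)=2\cos(k\theta_p)\,S_k(m/p)\qquad(k\in\Z).
\]
Remove the primes of $P$ from $n^2-4$ one at a time, and call the remaining factor $m'$. The other two inequalities in \eqref{eq:key} follow from $S_0(m')\ge1$ and $|S_k(m')|\le S_0(m')$. \qed

\section{The discrepancy for generic radii: proof of Theorem \ref{thm:main}}

\subsection{Auxiliary notation}
Let $x$ be large, and put
\[
L:=\log\log x,\qquad z:=x^{1/(4L^2)} .
\]
Let $s(m)$ be the product of the odd primes $p\le z$ with $p\,\|\,m$, let $\omega(m)$ be the number of distinct prime factors of $m$, and put $w(n):=\omega(s(n^2-4))$. We write $\E$ for the average over $n\in\Nc(x)$, and $\sum'$ for a sum over primes $p\equiv1\pmod4$. We use the estimates of Chebyshev and Mertens freely. In particular, the sum of $1/p$ over the primes $p\le y$ in either odd class modulo $4$ is $\frac12\log\log y+O(1)$.

For an odd prime $p$, the condition $p\,\|\,n^2-4$ defines $2(p-1)$ classes modulo $p^2$. So for odd squarefree $d$ the Chinese remainder theorem gives
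\begin{equation}\label{eq:crt}
|\{3\le n\le x:\ p\,\|\,n^2-4\text{ for all }p\mid d\}|=\delta(d)x+O(d^2),
\end{equation}
where $\delta(d):=\prod_{p\mid d}2(p-1)/p^2$.

\subsection{The number of radii}
The theorem of Hooley \cite{Hooley} and Indlekofer \cite{Ind} states that, for large $y$, there are $\gg y/\log y$ positive integers $m\le y$ such that $m$ and $m+1$ are both sums of two squares. For such $m$ we may write $m(m+1)=u^2+v^2$. Then $n=4m+2$ satisfies $n^2-4=(4u)^2+4(2v)^2$, so $n\in\Nc$. Hence $|\Nc(x)|\gg x/\log x$.

For the upper bound we recall Selberg's sieve \cite[Theorem 4.1]{HR}. Let $\mathcal P$ be a set of odd primes, and let $g$ be multiplicative with $0\le g(p)\le2/p$. Suppose that a finite sequence of positive integers has $g(d)x+r_d$ terms divisible by $d$, for each squarefree product $d$ of primes in $\mathcal P$. Then the number of terms with no prime factor $p<y$ in $\mathcal P$ is
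\[
\ll x\prod_{p\in\mathcal P,\ p<y}(1-g(p))+\sum_{d<y^2}3^{\omega(d)}|r_d| ,
\]
the sum being over such $d$. Apply this to the sequence $\prod_{p\,\|\,n^2-4}p$, $3\le n\le x$, with $\mathcal P$ the primes $\equiv3\pmod4$ and $y=x^{1/10}$. By Proposition \ref{prop:key} and \eqref{eq:crt} we get $|\Nc(x)|\ll x/\log x+x^{4/5}$. Thus
\begin{equation}\label{eq:count}
|\Nc(x)|\asymp x/\log x .
\end{equation}

\subsection{Three elementary estimates}
The first lemma supplies every average over $\Nc(x)$ that we need.

\begin{lem}\label{lem:mean}
Uniformly for numbers $g_p\in[0,2]$ indexed by the primes $p\le z$ with $p\equiv1\pmod4$, we have
\[
\E\prod_{p\mid s(n^2-4)}g_p\ll L^2\exp\bigg(2\sideset{}{'}\sum_{p\le z}\frac{g_p-1}{p}\bigg).
\]
\end{lem}

\begin{proof}
Put $g_p:=0$ for $p\equiv3\pmod4$. Let $d$ run over the squarefree products of odd primes $p\le z$, and set $h(d):=\prod_{p\mid d}(g_p-1)$, so that $|h(d)|\le1$. By positivity, the average is at most $G/|\Nc(x)|$, where
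\[
G:=\sum_{3\le n\le x}\ \prod_{p\mid s(n^2-4)}g_p=\sum_{3\le n\le x}\ \sum_{d\mid s(n^2-4)}h(d).
\]
If $d>x^{1/4}=z^{L^2}$, then $\tau(d)>2^{L^2}$. Using $\tau(n^2-4)\le\tau(n-2)\tau(n+2)$ and Cauchy--Schwarz, we see that the contribution of these $d$ is in absolute value at most
\[
2^{-L^2}\sum_{3\le n\le x}\tau(n^2-4)^2\le2^{-L^2}\sum_{m\le x+2}\tau(m)^4\ll2^{-L^2}x(\log x)^{15}.
\]
By \eqref{eq:crt}, the other $d$ contribute $x\sum_{d\le x^{1/4}}h(d)\delta(d)+O(x^{3/4})$. Dropping the condition $d\le x^{1/4}$ changes this by at most
\[
2^{-L^2}x\sum_d\tau(d)\delta(d)\le2^{-L^2}x\prod_{p\le z}\Big(1+\frac4p\Big)\ll2^{-L^2}x(\log x)^4 .
\]
Since $2^{L^2}$ grows faster than any power of $\log x$, and $\delta(p)=2/p+O(p^{-2})$, we find that
\begin{align*}
G&=x\prod_{2<p\le z}\big(1+(g_p-1)\delta(p)\big)+O\Big(\frac{x}{(\log x)^2}\Big)\\
&\ll\frac{x}{\log z}\exp\bigg(2\sideset{}{'}\sum_{p\le z}\frac{g_p-1}{p}\bigg).
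\end{align*}
Here the factor $1/\log z$ comes from the primes $p\equiv3\pmod4$, and the error term is absorbed because the exponential is $\gg1/\log z$. The lemma follows from \eqref{eq:count} and $\log x=4L^2\log z$.
\end{proof}

Next we check that the primes omitted from $s(n^2-4)$ have little effect on the number of divisors.

\begin{lem}\label{lem:rest}
Fix $\varepsilon>0$. All but $O_\varepsilon(x/(\log x)^2)$ of the integers $3\le n\le x$ satisfy $\tau(n^2-4)\le2^{w(n)}(\log x)^{\varepsilon}$.
\end{lem}

\begin{proof}
Write $m=s(m)q(m)$. The two factors are coprime, and no odd prime $p\le z$ exactly divides $q(m)$. Let $\kappa:=6/\varepsilon$. Summing over the possible values $q\le2x$ of $q(m)$, and bounding the sum by an Euler product, we get
\[
\sum_{m\le2x}\tau(q(m))^\kappa\le2x\sum_q\frac{\tau(q)^\kappa}{q}
\ll_\varepsilon x\prod_{z<p\le2x}\Big(1+\frac{2^\kappa}{p}\Big)\ll_\varepsilon xL^{O_\varepsilon(1)} .
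\]
So $\tau(q(m))\le(\log x)^{\varepsilon/2}$ for all but $O_\varepsilon(x/(\log x)^2)$ integers $m\le2x$. This suffices, because $n-2$ and $n+2$ have no common odd prime factor, and hence
\[
\tau(n^2-4)\le\tau(n-2)\tau(n+2)=2^{w(n)}\tau(q(n-2))\,\tau(q(n+2)).\qedhere
\]
\end{proof}

The last lemma says that $|\cos k\theta_p|$ has logarithmic mean $2/\pi$, with good uniformity in $k$ (cf.\ \cite{EH}).

\begin{lem}\label{lem:angles}
Uniformly for integers $k\ge1$,
\[
\sideset{}{'}\sum_{p\le z}\frac{\frac\pi2|\cos k\theta_p|-1}{p}=O(\log\log3k).
\]
\end{lem}

\begin{proof}
In view of the Fourier series
\[
\frac\pi2|\cos t|-1=2\sum_{m\ge1}\frac{(-1)^{m+1}}{4m^2-1}\cos2mt ,
\]
it is enough to show that
\begin{equation}\label{eq:cos}
\sideset{}{'}\sum_{p\le z}\frac{\cos2j\theta_p}{p}=O(\log\log3j)\qquad(j\ge1).
\end{equation}
Let $\alpha$ run over the Gaussian integers $\equiv1\pmod2$. Each ideal of odd norm has exactly two such generators, $\pm\alpha$. So for $j\ge0$ and real $\sigma>1$, unique factorization gives
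\begin{equation}\label{eq:euler}
\begin{split}
F_j(\sigma):=\frac12\sum_\alpha\frac{(\alpha/|\alpha|)^{2j}}{|\alpha|^{2\sigma}}
&=\prod_{p\equiv1\,(4)}\Big|1-\frac{e^{2ij\theta_p}}{p^{\sigma}}\Big|^{-2}\prod_{p\equiv3\,(4)}\Big(1-\frac1{p^{2\sigma}}\Big)^{-1}\\
&\asymp\exp\bigg(2\sideset{}{'}\sum_p\frac{\cos2j\theta_p}{p^\sigma}\bigg).
\end{split}
\end{equation}
At $\sigma_0:=1+1/\log z$ the last sum differs from the one in \eqref{eq:cos} by $O(1)$, since $\sum_{p\le z}(p^{-1}-p^{-\sigma_0})$ and $\sum_{p>z}p^{-\sigma_0}$ are bounded. Let $j\ge1$, and write $\lambda:=F_j(\sigma_0)>0$ and $\ell:=\log3j$. It now suffices to prove that $\ell^{-7}\ll\lambda\ll\ell$.

For $t\ge1$ we have
\[
T(t):=\sum_{|\alpha|^2\le t}(\alpha/|\alpha|)^{2j}\ll\min(t,j\sqrt t).
\]
To see the second bound, note that $(\zeta/|\zeta|)^{2j}$ varies by $O(j/|\alpha|)$ on the square of side $2$ centered at $\alpha$, and that these errors sum to $O(j\sqrt t)$. The squares with $|\alpha|^2\le t$ tile the disc $|\zeta|^2\le t$ up to a set of area $O(\sqrt t)$, and the integral of $(\zeta/|\zeta|)^{2j}$ over that disc is zero.

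By partial summation, $F_j(\sigma)=\frac\sigma2\int_1^\infty T(t)t^{-\sigma-1}\,dt$. Splitting this integral and its derivative at $t=j^2$, we obtain
\begin{equation}\label{eq:upper}
F_j(\sigma)\ll\ell,\qquad F_j'(\sigma)\ll\ell^2\qquad(1<\sigma\le3).
\end{equation}
In particular $\lambda\ll\ell$. The trivial bound $O(t)$ for the number of $\alpha$ with $|\alpha|^2\le t$ similarly gives $F_0(\sigma)\ll1/(\sigma-1)$ in this range.

For the lower bound put $\sigma_1:=\sigma_0+c\lambda/\ell^2$, where the absolute constant $c>0$ is so small that $\sigma_1\le3$. Then $F_0(\sigma_1)\ll\ell^2/\lambda$, while \eqref{eq:upper} gives $F_j(\sigma_1)\ll\lambda$ and $F_{2j}(\sigma_1)\ll\ell$. From \eqref{eq:euler} and the inequality $3+4\cos\phi+\cos2\phi\ge0$ we conclude that
\[
1\ll F_0(\sigma_1)^3F_j(\sigma_1)^4F_{2j}(\sigma_1)\ll(\ell^2/\lambda)^3\lambda^4\ell=\lambda\ell^7.\qedhere
\]
\end{proof}

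\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The first assertion is \eqref{eq:count}. Fix $0<\varepsilon<1$, and say that a property holds for \emph{almost all} $n$ if it fails for only $o(|\Nc(x)|)$ of the integers $n\in\Nc(x)$. We use \eqref{eq:key} with $P$ the set of prime factors of $s(n^2-4)$, so that $|P|=w(n)$.

Take $g_p=t$ in Lemma \ref{lem:mean}, where $t=1\pm\varepsilon$. As $\log\log z=L-\log(4L^2)$ and $t\log t-t+1>0$, this gives
\[
\E\,t^{\,w(n)-tL}\ll L^4e^{-(t\log t-t+1)L}=o(1).
\]
If $|w(n)-L|>\varepsilon L$, then $t^{\,w(n)-tL}\ge1$ for one of the two values of $t$. Hence almost all $n$ satisfy
\begin{equation}\label{eq:normal}
|w(n)-L|\le\varepsilon L .
\end{equation}
By \eqref{eq:key}, \eqref{eq:count} and Lemma \ref{lem:rest}, it follows that for almost all $n$
\begin{equation}\label{eq:size}
(\log x)^{\log2-2\varepsilon}\le|\Gamma^n|\le(\log x)^{\log2+2\varepsilon}.
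\end{equation}

Next, the Erd\H{o}s--Tur\'an inequality \cite[Corollary 1.1]{Mont} gives
\[
\Delta(n)\ll\frac1{\log x}+U(n),\qquad\text{where } U(n):=\sum_{1\le k\le\log x}\frac{|c_k(n)|}{k}.
\]
Take $g_p=\frac\pi2|\cos k\theta_p|\in[0,2]$ in Lemma \ref{lem:mean}. By \eqref{eq:key} and Lemma \ref{lem:angles},
\[
\E\big[(\pi/2)^{w(n)}U(n)\big]\ll L^2\sum_{1\le k\le\log x}\frac{(\log3k)^{O(1)}}{k}\ll L^{O(1)} .
\]
By Markov's inequality, $U(n)\le(2/\pi)^{w(n)}(\log x)^\varepsilon$ for almost all $n$. Since $\log(\pi/2)<1$, we deduce from \eqref{eq:normal} that for almost all $n$
\begin{equation}\label{eq:disc}
\Delta(n)\ll(\log x)^{-\log(\pi/2)+2\varepsilon}.
\end{equation}

Finally, discard the integers $n\le\sqrt x$, so that $\log n\asymp\log x$, and let $\varepsilon\to0$ sufficiently slowly as $x\to\infty$. Then \eqref{eq:size} and \eqref{eq:disc} show that almost all $n$ satisfy $|\Gamma^n|=(\log n)^{\log2+o(1)}$ and
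\[
\Delta(n)\ll(\log n)^{-\log(\pi/2)+o(1)}=|\Gamma^n|^{-\vartheta+o(1)}.\qedhere
\]
\end{proof}

\end{document}
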